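\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Pf}{{\rm Pf}}

\title[Fields of definition of supersingular K3 surfaces]{Fields of moduli and fields of definition of supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a supersingular K3 surface over $\overline{\F}_p$, $p\ge5$, need not be defined over its field of moduli, nor over an extension of bounded degree. For each $n$, we determine the order of magnitude of the number of supersingular K3 surfaces of given Artin invariant which have a model over $\F_{p^n}$. As a consequence, every Artin invariant occurs over $\F_p$, but the number of geometric isomorphism classes which occur over $\F_p$ is bounded independently of $p$.
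\end{abstract}
\maketitle

\section{Introduction}

Let $p\ge5$ be a prime, let $k=\overline{\F}_p$, and let $q=p^n$. A K3 surface $X$ over $k$ is \emph{supersingular} if its N\'eron--Severi lattice $\NS(X)$ has rank $22$. The discriminant group of $\NS(X)$ is then $(\Z/p)^{2\sigma}$ with $1\le\sigma\le10$, and $\sigma$ is the \emph{Artin invariant} (\cite{Ar74}).

Write $X^{(q)}$ for the conjugate of $X$ under the $q$-th power map of $k$. The \emph{field of moduli} of $X$ is the smallest field $\F_q$ with $X^{(q)}\cong X$. We call $\F_q$ a \emph{field of definition} if $X\cong X_0\otimes k$ for a K3 surface $X_0$ over $\F_q$.

For polarized varieties over $k$, the field of moduli is always a field of definition, by Lang's theorem. The same holds for the unique supersingular K3 surface with $\sigma=1$. In general, Ogus \cite{Og79}, \cite{Og83} parametrized the surfaces of Artin invariant $\sigma$, without polarization, by a variety of dimension $\sigma-1$. This leaves two questions. Do the $\F_q$-points of this variety come from K3 surfaces over $\F_q$? If not, how many of them do? We answer them in Theorems \ref{thm:moduli} and \ref{thm:count}.

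The answer to the first question is negative, and the failure can be measured up to a constant factor:

\begin{theorem}\label{thm:moduli}
Let $2\le\sigma\le10$.
\begin{itemize}
\item[1)] There is a supersingular K3 surface of Artin invariant $\sigma$ whose field of moduli is $\F_p$ and all of whose fields of definition have degree at least $(p^{\sigma-1}+1)/66$ over $\F_p$.
\item[2)] Every supersingular K3 surface of Artin invariant $\sigma$ with field of moduli $\F_p$ has a field of definition of degree at most $4(p+1)^{\sigma-1}$.
\end{itemize}
\end{theorem}

It follows easily from Ogus' classification that exactly $q^{\sigma-1}$ surfaces of Artin invariant $\sigma$ have field of moduli contained in $\F_q$ (Lemma \ref{lem:orbits}). Let $D_\sigma(q)$ be the number of those which have $\F_q$ as a field of definition. Here and below, surfaces are counted up to isomorphism over $k$.

\begin{theorem}\label{thm:count}
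For each $n\ge1$ there is a constant $C_n$ such that, for all $p\ge5$ and $2\le\sigma\le10$,
$$C_n^{-1}\,\frac{q^{\sigma-1}}{p^{e}}\le D_\sigma(q)\le C_n\,\frac{q^{\sigma-1}}{p^{e}},
\qquad\text{where } e=\begin{cases}\sigma-1&\text{if $n$ is odd,}\\ \sigma&\text{if $n$ is even.}\end{cases}$$
\end{theorem}

Thus, for fixed $n$ and large $p$, almost no $\F_q$-point of the moduli variety comes from a surface over $\F_q$. Over the prime field the count does not grow at all:

\begin{theorem}\label{thm:prime}
\begin{itemize}
\item[1)] For every $p\ge5$ and $1\le\sigma\le10$, there is a supersingular K3 surface of Artin invariant $\sigma$ over $\F_p$.
\item[2)] For a supersingular K3 surface $X_0$ over $\F_p$, the characteristic polynomial of Frobenius on the discriminant group of $\NS(X_0\otimes k)$ leaves at most two possibilities for $X_0\otimes k$.
\item[3)] The number of $k$-isomorphism classes of supersingular K3 surfaces defined over $\F_p$ is bounded by an absolute constant.
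\end{itemize}
\end{theorem}

For instance, the supersingular quartic surfaces with coefficients in $\F_p$ fall into a bounded number of isomorphism classes over $k$, however large $p$ is.

The closest earlier results known to us are the following.
\begin{itemize}
\item[(1)] The surface with $\sigma=1$ is defined over $\F_p$ (\cite{Og79}, \cite{Sc12}). Delsarte surfaces give examples over $\F_p$ with larger $\sigma$, under congruence conditions on $p$ (\cite{Go96}).
\item[(2)] There are only finitely many K3 surfaces over $\F_q$ (\cite{LMS14}, together with the Tate conjecture \cite{MP15}).
\item[(3)] Ordinary K3 surfaces over $\F_q$ are described by lattices with a Frobenius operator in \cite{Ta20}. An enumeration algorithm based on this description is given in \cite{BT26}.
\item[(4)] In characteristic $0$, fields of definition and fields of moduli of K3 surfaces of Picard number $20$ are studied in \cite{Sc07} and \cite{La16}, and there the two can differ.
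\end{itemize}

An isomorphism $X^{(q)}\cong X$ induces an isometry of the hyperbolic lattice $\NS(X)$, and it gives a model over $\F_q$ only if this isometry has finite order. Its action on the discriminant group is dictated by the period of $X$. We therefore study how these actions are distributed, and compare them with the reductions of isometries of finite order. In Section \ref{s:salem} we show that the obstruction in Theorem \ref{thm:moduli} appears as a Salem factor of large degree.

\section{Preliminaries on supersingular K3 surfaces and descent}

We recall the crystalline Torelli theorem and deduce a criterion for descent.

\subsection{Lattices and periods}

For $1\le\sigma\le10$ there is, up to isometry, exactly one even lattice $N_\sigma$ of signature $(1,21)$ with discriminant group $(\Z/p)^{2\sigma}$ (\cite{RS83}). For such a lattice $N$ we put
$$V(N):=pN^*/pN\subset N/pN.$$
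This is a copy of the discriminant group. It carries the non-degenerate form $(x,y)/p \bmod p$. The isometry of $V(N)$ induced by $\gamma\in\Or(N)$ is denoted by $\bar\gamma$.

Let $V$ be a non-degenerate quadratic space of dimension $2\sigma$ over $\F_p$. Let $\varphi$ be the $p$-linear bijection $x\otimes a\mapsto x\otimes a^p$ of $V_k:=V\otimes k$.

\begin{definition}
A pair $(V,K)$ is a \emph{period} if $K\subset V_k$ is totally isotropic of dimension $\sigma$, $\dim(K+\varphi K)=\sigma+1$, and $\sum_i\varphi^iK=V_k$.
\end{definition}

Ogus calls such a subspace $K$ strictly characteristic. The subspaces $K$ and $\varphi K$ lie in different families of maximal isotropic subspaces, so $\varphi$ exchanges the two families. Hence $V$ is the non-split space of dimension $2\sigma$, which is unique up to isometry. For the same reason,
\begin{equation}\label{eq:det}
g\in\Or(V),\quad gK=\varphi^nK\quad\Longrightarrow\quad\det g=(-1)^n.
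\end{equation}

For a supersingular K3 surface $X$, put $V_X:=V(\NS(X))$. Let $K_X$ be the kernel of $c_1:\NS(X)\otimes k\to H^2_{\rm dR}(X/k)$.

\begin{theorem}[{\cite[Theorem 3.20]{Og79}, \cite[Theorems I--III]{Og83}}]\label{thm:ogus}
The subspace $K_X$ lies in $V_X\otimes k$, and $(V_X,K_X)$ is a period. Moreover:
\begin{itemize}
\item[i)] $X\cong X'$ if and only if $(V_X,K_X)\cong(V_{X'},K_{X'})$;
\item[ii)] an isometry $\NS(X)\to\NS(X')$ which matches the ample cones and takes $K_X$ to $K_{X'}$ is the pull-back by an isomorphism $X'\to X$;
\item[iii)] for every period $(V(N_\sigma),K)$, there are a supersingular K3 surface $X$ and an isometry $\NS(X)\to N_\sigma$ taking $K_X$ to $K$.
\end{itemize}
\end{theorem}

Ogus uses $\varphi^{-1}K_X$ in place of $K_X$, which does not affect these statements.

\subsection{Descent to a finite field}

Conjugation of line bundles gives an isometry $\iota:\NS(X)\to\NS(X^{(q)})$ which matches the ample cones. Since de Rham cohomology commutes with base change,
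\begin{equation}\label{eq:twist}
K_{X^{(q)}}=\iota(\varphi^nK_X).
\end{equation}

\begin{proposition}\label{prop:descent}
The field $\F_q$ is a field of definition of $X$ if and only if some $\gamma\in\Or(\NS(X))$ of finite order satisfies $\bar\gamma K_X=\varphi^nK_X$.
\end{proposition}

\begin{proof}
An isometry of a hyperbolic lattice which fixes a vector of positive square has finite order.

Suppose $X=X_0\otimes k$. Let $\theta:X^{(q)}\to X$ be the resulting isomorphism, and put $\gamma=\iota^{-1}\theta^*$. Then $\bar\gamma K_X=\varphi^nK_X$ by \eqref{eq:twist}. Also $\gamma$ fixes the class of an ample line bundle on $X_0$, so it has finite order.

Conversely, let $\gamma$ be given. Replacing it by $-\gamma$ if necessary, we may assume that it preserves the positive cone. Summing over an orbit, we find a fixed vector $h$ in that cone.

Let $W$ be the group generated by the reflections in $(-2)$-classes. It acts trivially on $V_X$ and transitively on the chambers of the positive cone. Each of its orbits in the positive cone contains exactly one nef class (\cite[Chapter 8]{Hu16}). After conjugating $\gamma$ by an element of $W$, we may assume that $h$ is nef. Choose $w\in W$ such that $\gamma':=w\gamma$ preserves the ample cone. Then $wh=\gamma'h$ is nef, so $\gamma'h=h$. Hence $\gamma'$ has finite order, and therefore it fixes a very ample class $H$.

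By Theorem \ref{thm:ogus} ii), we have $\iota\gamma'=\theta^*$ for an isomorphism $\theta:X^{(q)}\to X$. In particular $\theta^*H=\iota H$. Embed $X$ in $\P^r$ by $|H|$. Then $X^{(q)}=T(X)$ for some $T\in{\rm PGL}_{r+1}(k)$. By Lang's theorem $T=(U^{(q)})^{-1}U$ for some $U\in{\rm PGL}_{r+1}(k)$. The subvariety $U(X)$ equals its conjugate, so it is defined over $\F_q$.
\end{proof}

\section{Periods and skew-symmetric band matrices}\label{s:coord}

In this section we put coordinates on the set of periods. They are a homogeneous variant of the coordinates in \cite[Theorem 3.21]{Og79}. The matrices which appear are those of skew-adjoint additive operators, for the adjoint studied in \cite{Po96}.

For $v\in V_k$ and $i\in\Z$, write $v_i:=\varphi^iv$. We call $v$ a \emph{period vector} if
$$(v,v_j)=0\quad(0\le j<\sigma),\qquad (v,v_\sigma)\ne0.$$
The Gram matrix of any $2\sigma$ consecutive $v_i$ then has zero diagonal blocks and invertible triangular off-diagonal blocks. So these vectors form a basis of $V_k$. In particular, an isometry of $V$ is determined by its value at $v$, and $K(v):=\langle v_0,\dots,v_{\sigma-1}\rangle$ defines a period.

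\begin{lemma}[Ogus]\label{lem:vector}
For every period $(V,K)$ there is a period vector $v$ with $K=K(v)$. It is unique up to a scalar.
\end{lemma}

\begin{proof}
The dimension of $K+\varphi K+\dots+\varphi^iK$ grows by at most one at each step, and it stops growing only when the sum is $V_k$. Taking orthogonal complements, we see that $K_i:=K\cap\varphi^{-1}K\cap\dots\cap\varphi^{-i}K$ has dimension $\sigma-i$ for $0\le i\le\sigma$.

Since $K_\sigma=0$, no non-zero $K_i$ is $\varphi$-stable. Hence $K_{i-1}=K_i+\varphi K_i$ for $1\le i<\sigma$. If $v$ spans the line $K_{\sigma-1}$, it follows that $v_0,\dots,v_{\sigma-1}$ span $K$ and that $v_0,\dots,v_{2\sigma-1}$ span $V_k$. Isotropy of $K$ and non-degeneracy of $V$ now show that $v$ is a period vector. Conversely, every period vector for $K$ lies in $K_{\sigma-1}$.
\end{proof}

Put $A:=\{c=(c_1,\dots,c_\sigma)\in k^\sigma\mid c_\sigma\ne0\}$. A period vector satisfies a unique relation
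\begin{equation}\label{eq:relation}
\sum_{j=-\sigma}^{\sigma}c_jv_j=0\qquad\text{with}\quad c_\sigma\,(v,v_\sigma)=1.
\end{equation}
We set $c(v):=(c_1,\dots,c_\sigma)\in A$. For any $c\in k^\sigma$, let $C(c)$ be the skew-symmetric $\Z\times\Z$ matrix with
$$C(c)_{i,i+j}=c_j^{p^i}\quad(1\le j\le\sigma),\qquad C(c)_{i,i+j}=0\quad(j>\sigma).$$

\begin{proposition}\label{prop:coord}
The map $(V,v)\mapsto c(v)$ is a bijection from the isomorphism classes of $2\sigma$-dimensional spaces with a period vector onto $A$. The space $V_k$ is presented by the generators $v_i$ and the relations $\sum_jC(c)_{ij}v_j=0$, $i\in\Z$, where $c=c(v)$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the ring of $\Z\times\Z$ matrices whose $(i,j)$ entry vanishes whenever $j-i$ is sufficiently large. A matrix in $\mathcal R$ is invertible if its highest non-zero diagonal has no zero entry.

Given $(V,v)$, let $G$ be the matrix $((v_i,v_j))$. Let $C$ be the band matrix with $C_{i,i+j}=c_j^{p^i}$ for $|j|\le\sigma$, the $c_j$ being those of \eqref{eq:relation}. Then $CG=0$. Write $G=L+L^t$, where $L_{ij}=0$ unless $i-j\ge\sigma$. The matrix $CL$ is lower triangular with diagonal entries $1$, and $CL^t$ is upper triangular. Their sum is zero, so $CL=I$ and $CL^t=-I$.

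The first equation says that $L=C^{-1}$ in $\mathcal R$. The transpose of the second then gives $C^t=-C$. Thus $C=C(c(v))$, and $c(v)$ determines both the relations among the $v_i$ and their Gram matrix. These relations express every $v_i$ in terms of the basis $v_0,\dots,v_{2\sigma-1}$. This proves injectivity and the last assertion.

Conversely, let $c\in A$ and $C=C(c)$. Put $L=C^{-1}\in\mathcal R$ and $G=L+L^t$. Then $L_{ij}=0$ for $i-j<\sigma$, and $c_\sigma L_{\sigma,0}=1$. Transposing $LC=I$ gives $CL^t=-I$, so $CG=0$. By uniqueness of the inverse, $G_{i+1,j+1}=G_{ij}^p$.

Let $E$ be the $k$-space with generators $v_i$ and relations $\sum_jC_{ij}v_j=0$. The matrix $G$ defines a symmetric form on $E$. The vectors $v_0,\dots,v_{2\sigma-1}$ span $E$ and have invertible Gram matrix. The $p$-linear bijection $\varphi:v_i\mapsto v_{i+1}$ satisfies $(\varphi x,\varphi y)=(x,y)^p$. So $V:=E^\varphi$ is a quadratic space over $\F_p$ with $V_k=E$, and $v_0$ is a period vector with $c(v_0)=c$.
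\end{proof}

We write $(V_c,v_c)$ for the pair attached to $c$. We write $X_c$ for the surface with period $(V_c,K(v_c))$. Replacing $v$ by $u^{-1}v$, where $u\in k^*$, replaces $c$ by
$$u\cdot c:=(u^{1+p}c_1,\,u^{1+p^2}c_2,\,\dots,\,u^{1+p^\sigma}c_\sigma).$$
By Theorem \ref{thm:ogus} and Lemma \ref{lem:vector}, the supersingular K3 surfaces of Artin invariant $\sigma$ correspond bijectively to the $k^*$-orbits in $A$. The coordinates of $\varphi^nv$ are the $q$-th powers of those of $v$. So by \eqref{eq:twist}, we have $X_c^{(q)}\cong X_c$ exactly when the orbit of $c$ is stable under the $q$-th power map.

\begin{lemma}\label{lem:orbits}
An orbit which is stable under the $q$-th power map has exactly $q-1$ points in $A(\F_q)$. Consequently there are $q^{\sigma-1}$ such orbits.
\end{lemma}

\begin{proof}
Such an orbit has an $\F_q$-point, by Lang's theorem. Its stabilizer is $\mu_m$ for some $m$ prime to $p$. So the orbit is isomorphic over $\F_q$ to $\mathbb G_m/\mu_m\cong\mathbb G_m$. Finally $|A(\F_q)|=(q-1)q^{\sigma-1}$.
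\end{proof}

For $c\in A(\F_q)$, Proposition \ref{prop:coord} gives a unique $g_c\in\Or(V_c)$ with $g_cv_c=\varphi^nv_c$. Let $P_c\in\F_p[t]$ be its characteristic polynomial. Both depend on $n$. We call $c$ \emph{good} if $(V_c,g_c)\cong(V(N_\sigma),\bar\gamma)$ for some $\gamma\in\Or(N_\sigma)$ of finite order.

\begin{lemma}\label{lem:good}
The field $\F_q$ is a field of definition of $X$ if and only if the orbit of $X$ contains a good point of $A(\F_q)$.
\end{lemma}

\begin{proof}
Suppose $\F_q$ is a field of definition. Take $\gamma$ as in Proposition \ref{prop:descent}, and let $v$ be a period vector for $K_X$. By Lemma \ref{lem:vector}, $\bar\gamma v$ is a multiple of $\varphi^nv$. After rescaling $v$, the two are equal. Then $c(v)$ lies in $A(\F_q)$ and is good.

Conversely, let $c$ be good. Transport $K(v_c)$ to a subspace $K\subset V(N_\sigma)\otimes k$ with $\bar\gamma K=\varphi^nK$. By Theorem \ref{thm:ogus} iii) and i), there is an isometry $\NS(X_c)\to N_\sigma$ taking $K_{X_c}$ to $K$. Now apply Proposition \ref{prop:descent}.
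\end{proof}

\section{Four observations on isometries}\label{s:isom}

In this section $2\le\sigma\le10$, $V=V(N_\sigma)$, and $e$ is as in Theorem \ref{thm:count}. The centralizer of $g$ in $\Or(V)$ is denoted by $Z(g)$.

\subsection{Semisimple conjugacy classes}\label{ss:classes}

We use the following classical description (\cite{Wa63}, \cite{Mi69}). Let $g\in\Or(V)$ be semisimple, let $V_\pm$ be its eigenspaces for $\pm1$, and let $V'$ be their orthogonal complement. The pair $(V',g|_{V'})$ is determined up to isomorphism by its characteristic polynomial, and
$$Z(g)\cong\Or(V_+)\times\Or(V_-)\times\prod_iG_i.$$
Each $G_i$ is ${\rm GL}_{m_i}(p^{r_i})$ or ${\rm U}_{m_i}(p^{r_i})$, the $m_i$ are multiplicities of eigenvalues, and $2\sum m_ir_i=\dim V'$.

The discriminant of $V$ is fixed. So the conjugacy class of $g$ is determined by its characteristic polynomial and the discriminant of $V_+$. If $V_-=0$, the characteristic polynomial alone suffices.

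\begin{lemma}\label{lem:centralizer}
Let $g$ be semisimple with $\det g=(-1)^n$. Then $|Z(g)|\ge(p-1)^e$. If $\dim V_++\dim V_-=2$ and the eigenvalues on $V'$ are simple, then $|Z(g)|\le4(p+1)^e$.
\end{lemma}

\begin{proof}
Both $\dim V_+$ and $\dim V_-$ are congruent to $n$ modulo $2$. Hence
$$\lfloor\tfrac12\dim V_+\rfloor+\lfloor\tfrac12\dim V_-\rfloor+\sum m_ir_i=e.$$
A maximal torus in each factor gives the lower bound. For the upper bound, use $|\Or_1|=2$, $|\Or_2|\le2(p+1)$ and $|G_i|=p^{r_i}\pm1\le(p+1)^{r_i}$.
\end{proof}

\subsection{Periods with a prescribed isometry}

For $g\in\Or(V)$, let $\nu(g)$ be the number of $c\in A(\F_q)$ with $(V_c,g_c)\cong(V,g)$.

\begin{proposition}\label{prop:nu}
We have $\nu(g)\le2^{n\sigma}q^\sigma/|Z(g)|$. There is a number $p_n$, depending only on $n$, such that $\nu(g)\ge q^\sigma/(2|Z(g)|)$ whenever $p\ge p_n$ and $\nu(g)\neq0$.
\end{proposition}

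\begin{proof}
Let $E_g:=\{v\in V_k\mid\varphi^nv=gv\}$, and let $Y\subset E_g$ be the set of period vectors in it. The points counted by $\nu(g)$ are the $c(v)$ with $v\in Y$. Two vectors $v,v'\in Y$ have the same image exactly when $v'=hv$ for some $h\in\Or(V)$. Such an $h$ is unique, and it commutes with $g$ because $hgv=\varphi^nv'=ghv$. Since $Z(g)$ preserves $Y$, we get $\nu(g)=|Y|/|Z(g)|$.

The space $E_g$ is an $\F_q$-form of $V_k$. It is stable under $\varphi^{\pm1}$, and the bilinear form on it is non-degenerate with values in $\F_q$. Regard
$$Q:E_g\to\F_q^\sigma,\qquad Q(v)=\big((v,\varphi^jv)\big)_{0\le j<\sigma},$$
as a system of $n\sigma$ quadratic forms in $2n\sigma$ variables over $\F_p$. Then $Y$ is the set of zeros of $Q$ with $(v,v_\sigma)\neq0$.

We claim that the derivative of $Q$ at each $v\in Y$ is surjective. Suppose that $b_0,\dots,b_{\sigma-1}\in\F_q$ satisfy
$${\rm Tr}_{\F_q/\F_p}\sum_jb_j\big((w,v_j)+(v,\varphi^jw)\big)=0\qquad\text{for all }w\in E_g.$$
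The left side is the trace of $(w,y)$, where $y=\sum_j(b_jv_j+b_j^{p^{-j}}v_{-j})\in E_g$. So $y=0$. The vectors $v_{1-\sigma},\dots,v_{\sigma-1}$ are independent and $p$ is odd, so all $b_j$ vanish. This proves the claim.

Thus $Y$ consists of smooth points of the scheme $Q=0$, lying on components of dimension $n\sigma$. These components have total degree at most $2^{n\sigma}$. Hence $|Y|\le2^{n\sigma}p^{n\sigma}$.

If $Y$ is non-empty, the component through one of its points is defined over $\F_p$ and is geometrically irreducible. By the Lang--Weil estimate \cite{LW54}, it has $p^{n\sigma}(1+O_n(p^{-1/2}))$ rational points. The condition $(v,v_\sigma)=0$ is given by quadrics which do not all contain this component, so it removes $O_n(p^{n\sigma-1})$ points. This gives the lower bound.
\end{proof}

\subsection{Periods with a prescribed characteristic polynomial}

Let $c\in\F_q^\sigma$ and $C=C(c)$. Then $C_{i+n,j+n}=C_{ij}$. Make $\bigoplus_{i\in\Z}k\,\mathbf e_i$ into a free $k[t^{\pm1}]$-module of rank $n$ by setting $t\mathbf e_i=\mathbf e_{i+n}$. The map $\mathbf e_i\mapsto\sum_jC_{ij}\mathbf e_j$ is an endomorphism of this module. Its matrix and determinant are
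$$M_c(t)=\Big(\sum_mC_{i,j+mn}\,t^m\Big)_{0\le i,j<n},\qquad\Delta_c(t)=\det M_c(t).$$

Skew-symmetry of $C$ gives $M_c(t)^t=-M_c(t^{-1})$, and so $\Delta_c(t^{-1})=(-1)^n\Delta_c(t)$. Since $C_{ij}^p=C_{i+1,j+1}$, raising the coefficients of $M_c(t)$ to the $p$-th power conjugates it by the matrix of the shift $\mathbf e_i\mapsto\mathbf e_{i+1}$. Hence $\Delta_c\in\F_p[t^{\pm1}]$.

If $c_\sigma\ne0$, the cokernel of this endomorphism is $V_c\otimes k$, with $t$ acting as $g_c$, by Proposition \ref{prop:coord}. So $\Delta_c$ and $P_c$ differ by a unit of $k[t^{\pm1}]$. By the symmetry of $\Delta_c$,
\begin{equation}\label{eq:delta}
\Delta_c(t)=\lambda\,t^{-\sigma}P_c(t)\qquad\text{for some }\lambda\in\F_p^*.
\end{equation}
For any $c\ne0$, the same argument applies with $\sigma$ replaced by the largest $j$ such that $c_j\ne0$. It shows that $\Delta_c$ is non-zero with top exponent $j$.

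\begin{proposition}\label{prop:poly}
Let $P\in\F_p[t]$ be monic of degree $2\sigma$, with $t^{2\sigma}P(t^{-1})=(-1)^nP(t)$. If $n$ is even, assume also that $P(1)=0$ and $P(-1)\neq0$. Then $P=P_c$ for some $c\in A(\F_q)$.
\end{proposition}

\begin{proof}
We use a standard consequence of the Chevalley--Warning theorem. Let $\Psi=(\Psi_i)$ be a system of forms of positive degrees $d_i$ on $\F_p^m$. Suppose that $\sum d_i=m$ and $\Psi^{-1}(0)=\{0\}$. Then $\Psi$ takes every value $(y_i)$. Indeed, the forms $\Psi_i(x)-y_iz^{d_i}$ in $m+1$ variables have a non-trivial common zero, and it has $z\neq0$.

We apply this to $\F_q^\sigma\cong\F_p^{n\sigma}$. The entries of $M_c$ depend $\F_p$-linearly on $c$. So each coefficient of $\Delta_c$ is a form of degree $n$ with values in $\F_p$. After applying a linear projection $\F_q\to\F_p$, we may take its coefficients in $\F_p$.

If $n$ is odd, then $\Delta_c=\sum_{j=1}^\sigma a_j(t^j-t^{-j})$. Taking $\Psi=(a_1,\dots,a_\sigma)$, we obtain $c$ with $\Delta_c=t^{-\sigma}P$.

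If $n$ is even, then $\Delta_c=a_0+\sum_{j=1}^\sigma a_j(t^j+t^{-j})$. It is determined by $\Delta_c(1)$, $\Delta_c(-1)$ and $a_2,\dots,a_\sigma$. The matrices $M_c(\pm1)$ are skew-symmetric, so $\Delta_c(\pm1)=\pi_\pm^2$, where $\pi_\pm=\Pf\,M_c(\pm1)$. At $t=\pm1$ the shift matrix is orthogonal with determinant $\mp1$. Hence $\pi_+^p=-\pi_+$ and $\pi_-^p=\pi_-$.

Fix $\eta\in\F_{p^2}^*$ with $\eta^p=-\eta$, and take
$$\Psi=(\pi_+/\eta,\ \pi_-,\ a_2,\dots,a_\sigma).$$
These forms take values in $\F_p$, and their degrees add up to $n/2+n/2+(\sigma-1)n=n\sigma$. Let $R$ be the scalar multiple of $t^{-\sigma}P$ with $R(-1)=1$. We prescribe $\pi_+=0$ and $\pi_-=1$, and let $a_2,\dots,a_\sigma$ be the coefficients of $R$. This gives $c$ with $\Delta_c=R$.

In both cases $\Delta_c$ has top exponent $\sigma$. So $c\in A(\F_q)$, and $P_c=P$ by \eqref{eq:delta}.
\end{proof}

\subsection{Isometries of finite order}

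The next lemma uses the duality $N\mapsto N^*(p)$ of Kond\=o and Shimada \cite{KS14}. Recall that the Weyl group of the root system ${\rm D}_m$ consists of the signed permutation matrices of size $m$ with an even number of minus signs.

\begin{lemma}\label{lem:weyl}
Let $w$ be an element of the Weyl group of ${\rm D}_{2\sigma-1}$, with characteristic polynomial $\chi_w$. There is $\gamma\in\Or(N_\sigma)$ of finite order such that $\bar\gamma$ has characteristic polynomial $(t-1)\chi_w(t)$.
\end{lemma}

\begin{proof}
Let $R$ be the negative definite root lattice ${\rm D}_{2\sigma-1}$. Its discriminant group is $\Z/4$. Let $\delta_R$ and $\delta$ be the discriminant forms of $R$ and $N_{11-\sigma}$.

By \cite[Corollary 1.10.2]{Ni79}, an even lattice of signature $(s_+,s_-)$ with a given discriminant form exists, provided the form has signature $s_+-s_-$ modulo $8$ and its group has fewer than $s_++s_-$ generators. The form $\delta\oplus(-\delta_R)$ has signature $-20+(2\sigma-1)$ and needs $22-2\sigma$ generators. So it is the discriminant form of an even lattice $T$ of signature $(1,22-2\sigma)$. Gluing $R$ and $T$ along $\Z/4$, we get an even lattice $N'\supset R$ of signature $(1,21)$ with discriminant group $(\Z/p)^{22-2\sigma}$.

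Let $N$ be $(N')^*$ with the form multiplied by $p$. It is even, because $p$ is odd, and its discriminant group is $(\Z/p)^{2\sigma}$. So $N\cong N_\sigma$. Moreover $V(N)=N'/p(N')^*$ is the quotient of $N'/pN'$ by its radical. It contains $R/pR$ as a non-degenerate hyperplane.

Being a product of reflections in roots, $w$ extends to an isometry $\gamma$ of $N'$ which is the identity on $T$. This isometry has finite order and preserves $N$. On $V(N)$ it acts as $w$ on $R/pR$, and trivially on the orthogonal line.
\end{proof}

\section{Proof of Theorems \ref{thm:moduli}, \ref{thm:count} and \ref{thm:prime}}

We first produce good points with small centralizer.

\begin{proposition}\label{prop:exist}
Let $2\le\sigma\le10$. Assume that $n$ is odd or that $p>19$. Then there is $\gamma\in\Or(N_\sigma)$ of finite order with $\nu(\bar\gamma)\neq0$ and $|Z(\bar\gamma)|\le4(p+1)^e$.
\end{proposition}

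\begin{proof}
Suppose $n$ is odd. Write $2\sigma-1=a+b$ with $a>0$ even, $b>0$ odd and $p\nmid ab$. We can take $b=1$, except for $(p,\sigma)=(5,6)$ and $(7,8)$, where we take $b=3$. Apply Lemma \ref{lem:weyl} to the product of two disjoint negative cycles of lengths $a$ and $b$. Then $\bar\gamma$ has the separable characteristic polynomial
$$P=(t-1)(t^a+1)(t^b+1).$$
By Proposition \ref{prop:poly}, $P=P_c$ for some $c\in A(\F_q)$.

Let $\varepsilon\in\F_p^*$ be a non-square. We have $C(\varepsilon c)=\varepsilon C(c)$. So by the proof of Proposition \ref{prop:coord}, the pair $(V_{\varepsilon c},g_{\varepsilon c})$ is $(V_c,g_c)$ with the form multiplied by $\varepsilon^{-1}$. The fixed lines of these two pairs have different discriminants. By Section \ref{ss:classes}, one of the pairs is isomorphic to $(V(N_\sigma),\bar\gamma)$.

Suppose $n$ is even and $p>19$. Apply Lemma \ref{lem:weyl} to a cyclic permutation of length $2\sigma-1$. Then $\bar\gamma$ has characteristic polynomial $P=(t-1)(t^{2\sigma-1}-1)$. Again $P=P_c$ for some $c\in A(\F_q)$. The only multiple root of $P$ is the double root $1$, and a non-degenerate plane has no non-trivial unipotent isometry. So $g_c$ and $\bar\gamma$ are semisimple. Since $P(-1)\ne0$, the two pairs are isomorphic by Section \ref{ss:classes}.

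In both cases the bound on $|Z(\bar\gamma)|$ follows from Lemma \ref{lem:centralizer}.
\end{proof}

If $\gamma\in\Or(N_\sigma)$ has finite order, its characteristic polynomial is a product of cyclotomic polynomials of total degree $22$. There are finitely many such products. The characteristic polynomial of $\bar\gamma$ divides the reduction of one of them. Therefore:
\begin{equation}\label{eq:bounded}
\text{the number of polynomials $P_c$ with $c$ good is at most an absolute constant $\kappa$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
The case $\sigma=1$ is known (\cite{Og79}, \cite{Sc12}), so let $\sigma\ge2$. Take $n=1$. Part 1) follows from Proposition \ref{prop:exist} and Lemma \ref{lem:good}.

Let $X_0$ be as in 2). The isometry $\gamma$ in the first half of the proof of Proposition \ref{prop:descent} is the action of Frobenius on $\NS(X_0\otimes k)$, up to inversion. Inversion does not change the characteristic polynomial of an isometry. So by the proof of Lemma \ref{lem:good}, we have $X_0\otimes k\cong X_c$ for a good $c\in A(\F_p)$, and $P_c$ is the polynomial in 2). For $n=1$, formula \eqref{eq:delta} reads
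\begin{equation}\label{eq:n1}
c_\sigma\,t^{-\sigma}P_c(t)=\sum_{j=1}^\sigma c_j(t^j-t^{-j}).
\end{equation}
Hence $P_c$ determines $c$ up to a factor in $\F_p^*$. Since $u\cdot c=u^2c$ for $u\in\F_p^*$, at most two orbits arise. This proves 2). Part 3) follows from 2) and \eqref{eq:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:prime} and Lemma \ref{lem:orbits}, we have $1\le D_\sigma(q)\le q^{\sigma-1}$. So for fixed $n$ we may ignore finitely many primes. We assume $p\ge p_n$ and $p>23$.

By Propositions \ref{prop:exist} and \ref{prop:nu}, there are at least $q^\sigma/(8(p+1)^e)$ good points. An orbit contains at most $q-1$ of them. Thus $D_\sigma(q)\ge q^{\sigma-1}/(8(p+1)^e)$, which gives the lower bound.

We turn to the upper bound. Since $p>23$, an element of finite order in ${\rm GL}_{22}(\Z)$ has order prime to $p$. So $g_c$ is semisimple for every good $c$. It has determinant $(-1)^n$ by \eqref{eq:det}. By \eqref{eq:bounded} and Section \ref{ss:classes}, these isometries fall into at most $2\kappa$ conjugacy classes. Proposition \ref{prop:nu} and Lemma \ref{lem:centralizer} now show that the number of good points is $O_n(q^\sigma/p^e)$.

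If $c$ is good and $u\in\F_q^*$, then $u\cdot c$ is good, because it gives the same pair $(V_c,g_c)$. Let $J$ be the set of $j\in\{1,\dots,\sigma\}$ having the same $2$-adic valuation as $\sigma$. Call $c$, and its orbit, \emph{special} if $n$ is even and $c_j=0$ for all $j\notin J$.

Suppose that $u\in\F_q^*\setminus\{\pm1\}$ fixes $c$, and let $d=[\F_p(u):\F_p]$. Whenever $c_j\ne0$, we have $u^{p^j}=u^{-1}\neq u$. So $d$ divides $2j$ but not $j$. This determines the $2$-adic valuation of $j$, and it forces $d$, hence $n$, to be even. So $c$ is special.

It follows that a non-special orbit with a good point contains at least $(q-1)/2$ good points. Hence there are $O_n(q^{\sigma-1}/p^e)$ such orbits.

It remains to treat the special orbits, so let $n$ be even and $e=\sigma$. By Lemma \ref{lem:orbits}, there are $q^{|J|-1}$ special orbits with an $\F_q$-point. If $\sigma$ is even, then $|J|-1\le(\sigma-2)/2$. If $\sigma$ is odd, then $|J|-1=(\sigma-1)/2$. Therefore $q^{|J|-1}\le q^{\sigma-1}/p^\sigma$, unless $n=2$ and $\sigma$ is odd.

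In this last case, let $c$ be special and good. The diagonal of $M_c(t)$ vanishes, so
$$\Delta_c(t)=B_c(t)B_c(t^{-1}),\qquad B_c(t)=\sum_{j\text{ odd}}\big(c_j\,t^{(j-1)/2}-c_j^p\,t^{-(j+1)/2}\big).$$
Thus $t^{(\sigma+1)/2}B_c(t)$ divides $P_c$ in $k[t]$. By \eqref{eq:bounded}, there are at most $2^{2\sigma}\kappa$ possibilities for $B_c$ up to a scalar.

If $B_{c'}=\lambda B_c$, then $c'=\lambda c$ and $\lambda^p=\lambda$. Choose $u\in\F_{p^2}^*$ with $u^{1+p}=\lambda$. Then $c'=u\cdot c$. So at most $2^{2\sigma}\kappa$ special orbits contain a good point. This suffices, because $q^{\sigma-1}/p^\sigma=p^{\sigma-2}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
1) Let $\alpha\in k^*$ have order $p^{\sigma-1}+1$. Its minimal polynomial $P_0$ over $\F_p$ has degree $2\sigma-2$. It is palindromic, since $\alpha^{-1}=\alpha^{p^{\sigma-1}}$. By \eqref{eq:n1}, there is $c\in A(\F_p)$ with $P_c=(t^2-1)P_0$. Put $X=X_c$, $K=K(v_c)$ and $g=g_c$, where $n=1$. The field of moduli of $X$ is $\F_p$.

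We claim that the stabilizer of $c$ in $k^*$ is $\{\pm1\}$. Otherwise, as in the previous proof, all $j$ with $c_j\ne0$ have the same parity. Then $P_c(-t)=P_c(t)$ by \eqref{eq:n1}, so $-\alpha$ is conjugate to $\alpha$. The automorphism $\alpha\mapsto-\alpha$ of $\F_p(\alpha)$ has order two, so it coincides with $\alpha\mapsto\alpha^{-1}$. This gives $\alpha^4=1$, which is impossible because $p^{\sigma-1}+1\ge6$.

By the claim and Lemma \ref{lem:vector}, the only isometries of $V_c$ preserving $K$ are $\pm1$. Also $g^dK=\varphi^dK$ for all $d$. Hence
\begin{equation}\label{eq:coset}
\{h\in\Or(V_c)\mid hK=\varphi^dK\}=\{\pm g^d\}.
\end{equation}

Suppose $\F_{p^d}$ is a field of definition. By Proposition \ref{prop:descent} and \eqref{eq:coset}, and after a change of sign, $g^d=\bar\gamma$ for some $\gamma\in\Or(\NS(X))$ of finite order. Then $\alpha^d$ is a root of the reduction of a cyclotomic polynomial $\Phi_m$ of degree at most $22$. This forces $m\le66$. Since $\alpha^{dm}=1$, we conclude that $66d\ge p^{\sigma-1}+1$.

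2) By Lemma \ref{lem:orbits}, the surface is $X_c$ for some $c\in A(\F_p)$. Let $d$ be the order of $g_c$, where $n=1$. Then $\varphi^dK(v_c)=K(v_c)$. By Proposition \ref{prop:descent} with $\gamma=1$, the field $\F_{p^d}$ is a field of definition.

The ring $\F_p[t]/(P_c)$ has the involution $t\mapsto t^{-1}$, which we write as $x\mapsto x^*$. The integer $d$ is at most the order of the group $\{x\mid xx^*=1\}$. This group is a product over the minimal involution-stable factors of the ring. Since $\det g_c=-1$, both $1$ and $-1$ are roots of $P_c$ of odd multiplicity. The factors contribute the following orders:
\begin{itemize}
\item $2p^m$ for $(t\mp1)^{2m+1}$;
\item $(p^r+1)p^{r(m-1)}$ for $f^m$, where $f$ is irreducible and self-reciprocal of degree $2r$;
\item $(p^r-1)p^{r(m-1)}$ for $(f_1f_2)^m$, where $f_1\ne f_2$ are irreducible of degree $r$ and reciprocal to each other.
\end{itemize}
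Since $\deg P_c=2\sigma$, the product is at most $4(p+1)^{\sigma-1}$.
\end{proof}

\section{Frobenius endomorphisms and Salem numbers}\label{s:salem}

We end with a dynamical form of the obstruction. Salem factors were used by Esnault and Oguiso \cite{EO15} to obstruct the lifting of automorphisms to characteristic $0$. Here they obstruct descent.

Let $\theta:X^{(p)}\to X$ be an isomorphism, and let $F:X\to X^{(p)}$ be the relative Frobenius morphism. Then $f=\theta\circ F$ is an endomorphism of $X$ of degree $p^2$. On $\NS(X)$ we have $f^*=p\gamma$, where $\gamma=\iota^{-1}\theta^*$ is an isometry preserving the positive cone. The characteristic polynomial of such an isometry is a product of cyclotomic polynomials and at most one Salem polynomial, where quadratic Salem polynomials are allowed (\cite{Mc02}). If $\theta$ comes from a model over $\F_p$, there is no Salem factor.

\begin{theorem}
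Let $X$ be the surface constructed in the proof of Theorem \ref{thm:moduli} 1), and assume $p^{\sigma-1}+1>66$. Then, for every isomorphism $\theta:X^{(p)}\to X$, the spectral radius of $f^*$ on $\NS(X)$ is $p\lambda$, where $\lambda$ is a Salem number of degree at least $2\sigma-2$.
\end{theorem}

\begin{proof}
By \eqref{eq:twist} and \eqref{eq:coset}, we have $\bar\gamma=\pm g$. So one of $\pm\alpha$, say $\beta$, is a root of the reduction of the characteristic polynomial of $\gamma$.

Up to sign, the set of cyclotomic polynomials of degree at most $22$ is stable under $t\mapsto-t$. Since $\alpha$ has order greater than $66$, it follows that $\beta$ is not a root of the reduction of any of them. Hence there is a Salem factor, and its reduction is divisible by the minimal polynomial of $\beta$. This polynomial has degree $2\sigma-2$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[i)] The assumption $p^{\sigma-1}+1>66$ holds for all $p\ge5$ once $\sigma\ge4$. So surfaces which are not defined over their field of moduli exist in every characteristic $p\ge5$.
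\item[ii)] Theorem \ref{thm:count} counts surfaces up to isomorphism over $k$. It does not count the different $\F_q$-forms of one surface. We have not determined the dependence of $C_n$ on $n$, and we have not treated $p=2,3$.
\end{itemize}
\end{remark}

\end{document}
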